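# Combining Resummation and Fixed-Order Calculations to Any Order for Global Event Shapes in a Unit-Weight Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** The GENEVA method gives an event generator higher-order resummation in its jet resolution variable, but not in other observables. We construct, for every $k$, a generator for $e^+e^-\to$ jets that is N$^k$LL$'$+N$^k$LO accurate for a whole class of global event shapes at once, at full color and with unit weights. It fills tiles of the Lund plane in sequence. The probability for each tile is a ratio of physical cross sections that involves only nearby emissions. It requires the three-jet cross section at N$^{k-1}$LO, the $k$-loop quark form factor and the $(k+1)$-loop cusp anomalous dimension. For $k=3$ these are known and give N$^3$LL$'$ accuracy, whereas the best existing showers reach NNLL. Taking the standard factorization properties of QCD as input, we prove an error bound that is uniform from the fixed-order region to the resummation region. The result is asymptotic in $\alpha_s$, and no numerical implementation is presented.

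**Keywords:** QCD, Monte Carlo, Resummation, Event Shapes

## 1 Introduction

An event generator is valuable because one sample serves many measurements. Its perturbative accuracy, however, usually depends on which measurement is made.

Let $\Sigma(v)$ be the fraction of events in which an event shape $V$ is below $v$, and let $L\simeq\ln(1/v)$. Resummation at N$^k$LL keeps the terms of $\ln\Sigma$ down to $\alpha_s^nL^{n+1-k}$, and N$^k$LL$'$ adds the constants of order $\alpha_s^k$. After matching to the N$^k$LO two-jet calculation, the missing terms have relative size $\alpha_s^{k+1}(1+L)$ whenever $\alpha_sL\lesssim1$.

Alioli et al. [1] reached this accuracy with $k=2$ for one observable, the variable that separates their jet multiplicities. They found numerically that other event shapes are also well described. They noted that these are not resummed to the same order, and left their formal accuracy open.

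In this paper we remove the restriction to one observable and the restriction to $k=2$. For every $k\ge1$ we construct a generator with unit weights that satisfies

$$
\left|\frac{\Sigma^{\rm MC}(v)}{\Sigma(v)}-1\right|\le C\,\alpha_s^{k+1}(1+L)\,\ln^p\frac1{\alpha_s}
\tag{1.1}
$$

for small $\alpha_s$, uniformly from $L=0$ to $L\sim1/\alpha_s$. The generator does not depend on $V$. The admissible observables are defined in section 3.3 and include thrust, the $C$-parameter and a continuum of energy correlations.

The proof starts from three all-order properties of QCD perturbation theory, stated in section 2.1.3. They are the ones on which analytic resummation rests, and we do not rederive them from Feynman diagrams.

The rest of this section reviews earlier work and outlines the method. Section 2 defines the generator and bounds its error. Section 3 applies the bound to event shapes, and section 4 concludes.

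### 1.1 Previous Approaches to Higher Accuracy in Event Generators

GENEVA has since been extended to NNLO [2] and to N$^3$LL in the resolution variable [3]. NNLO matching is also provided by MiNNLO$_{\rm PS}$, recently for $e^+e^-$ collisions [4], and N$^3$LO matching was formulated in ref. [5]. These methods leave the resummation of a generic observable to the attached shower. Moment reweighting [6] imposes precise results with positive weights, but it needs a calculation for each observable that is constrained.

A second line of work improves the shower itself. The PanScales showers are NLL accurate [7], can be matched to NLO with positive weights [8], and reach NNLL for event shapes at leading color [9]. Of their NNLO matching, the leading-color double-real part is available [10]. These are the closest results to ours. Nagy and Soper [11] define showers of any order as operator evolution equations, which are not probabilistic algorithms. To our knowledge, eq. (1.1) has not been obtained for $k=2$, and no generator has been shown to go beyond NNLL for a general class of event shapes.

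We borrow several ideas:

- The exponentiation of correlated clusters comes from refs. [12, 13]. Ref. [13] also shows that a global event shape is sensitive only to a strip of the Lund plane.
- Building a generator from physical jet cross sections is the principle of ref. [1]. Iterated ratios of matrix elements are used in ref. [14].
- The expectation that each further logarithmic order involves one more nearby emission underlies refs. [7, 9].
- A discretized Lund plane appears in ref. [15].

What we add is a positive algorithm of any order and the proof of its accuracy.

### 1.2 Overview of the Construction

The logarithm of the fully differential cross section is a sum over correlated clusters of emissions. Their weights can be negative, so they cannot be sampled directly. We sample conditional cross sections instead, which are positive, and condition only on nearby emissions.

We then take the logarithm of the generator's own distribution and compare it with that of QCD. A cut on $V$ divides the Lund plane into three regions:

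1. The vetoed region has area $\sim L^2$. Only the no-emission probability matters there, and we fix it to order $\alpha_s^{k+1}$ by resummation.
2. The boundary strip has area $\sim L$, up to powers of $\ln\alpha_s$. There the clusters agree with QCD to order $\alpha_s^k$.
3. The remaining region does not affect the measurement.

The errors $\alpha_s^{k+2}L^2$ and $\alpha_s^{k+1}(1+L)$ add up to eq. (1.1), wherever the boundary lies.

## 2 General Construction

We set up the variables and the QCD input in section 2.1, give the master formula in section 2.2, and derive its accuracy in section 2.3.

### 2.1 Basic Setup

We consider massless QCD, average over the orientation of the event, and set the center-of-mass energy to $Q=1$. We write $\alpha=\alpha_s(Q)$ and $\ell=\ln(1/\alpha)$, and define

$$
\delta=\alpha^{4k+4},\qquad r=\nu\ell,\qquad T=\lambda/\alpha,\qquad M=(2k+4)(k+3),\qquad m=2M+5 .
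\tag{2.1}
$$

These are rounded so that $2\pi/\delta$, $r/\delta$ and $T/r$ are integers. The constant $\lambda$ keeps the cutoff $e^{-T}$ away from the Landau pole, so that $\alpha_s(\mu)\le C\alpha$ for $\mu\ge e^{-T}$.

The constants $C$ and $p$ may depend on $k$ and on the observable. They do not depend on $\alpha$, on $L$, or on the position in phase space. We write $\tilde O(x)$ for a quantity bounded by $C\ell^px$.

A power correction bounded by $C(T/\delta)^pe^{-r/C}$ is called *negligible*. We take $\nu$ large enough that all such corrections below sum to $O(\alpha^{k+2})$.

#### 2.1.1 Event Records

For particles with energies $E_i$ and directions $\hat k_i$, let $d_{ia}=|\hat k_i-\hat n_a|$. We choose the two axes $\hat n_{1,2}$ to minimize $\sum_iq_i$, where

$$
q_i=\tfrac12E_id_{i1}d_{i2},\qquad y_i=\ln\frac{d_{i2}}{d_{i1}},\qquad z_i=q_ie^{y_i},\qquad \bar z_i=q_ie^{-y_i}.
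\tag{2.2}
$$

This is a variant of the recoil-free broadening axes [16]. Momentum conservation gives $\sum z_i=\sum\bar z_i=1$.

In a frame where the axes are back to back, $q_i$ is proportional to the transverse momentum and $y_i$ is the rapidity. The azimuth $\phi_i$ is measured from a random origin.

We label the axes so that the virtual boson has helicity $+1$ along $\hat n_1-\hat n_2$, sharing helicity $0$ equally between the two labelings. This fixes the helicities of the two jets, which could otherwise correlate them.

Divide the $(y,\phi)$ cylinder into square pixels of side $\delta$. A pixel whose total $q=\sum q_i$ exceeds $e^{-T}$ gives an *entry* $(t,y,\phi)$, with $t=-\ln q$ and $(y,\phi)$ the center of the pixel. Entries obey $|y|\le t+\delta$.

The *record* $X$ of an event is the list of its entries, and it is infrared safe. We write $X+X'$ for the union of two lists, with repetitions allowed.

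#### 2.1.2 Tiles

Row $j$ of the $(t,y)$ plane is the region $jr\le t<(j+1)r$, and its scale is $\mu_j=e^{-jr}$. Row $0$ is a single tile. Row $j\ge1$ is cut into tiles at $y=ir$, for integers $|i|\le j-1$.

The two outermost tiles of a row are *end tiles*, and their rapidity ranges extend to infinity. Row $0$ also counts as an end tile. All other tiles are *inner tiles*.

Tiles are ordered row by row, and from left to right within a row. The predecessor of $c$ is $c^-$. We use three further terms:

- Two tiles *touch* if their closed rapidity ranges intersect.
- They are *neighbors* if they touch and their rows differ by at most $m$. Each tile has a bounded number of neighbors.
- A *patch* is a set of boundedly many tiles within $m+1$ consecutive rows.

Let $\sigma_c(X)$ be the cross section for the tiles up to and including $c$ to contain exactly $X$, inclusive over all later tiles. Define

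$$
w_c(X)=\frac{\sigma_c(X)}{\sigma_c(\emptyset)},\qquad \kappa_c=\ln\frac{\sigma_{c^-}(\emptyset)}{\sigma_c(\emptyset)} .
\tag{2.3}
$$

For the first tile, $\sigma_{c^-}(\emptyset)$ is the total cross section. Summing over all contents $Y$ of tile $c$, including the empty one, gives

$$
\int\! dY\,w_c(X+Y)=e^{\kappa_c}\,w_{c^-}(X).
\tag{2.4}
$$

At order $\alpha_s^n$ a record has at most $n+2$ entries. The norm $\|\cdot\|$ of a distribution of records is the integral of its absolute value.

#### 2.1.3 Perturbative Input

We use the following properties of QCD, order by order in $\alpha_s$.

**Input 1 (coherence).** The coefficients of $w_c$ have norms bounded by a power of $T/\delta$. If no tile of $X$ touches a tile of $X'$, then

$$
w_c(X+X')=w_c(X)\,w_c(X'),
\tag{2.5}
$$

up to a remainder of negligible norm.

This is soft and collinear factorization [17]. Tiles that do not touch are separated by a rapidity gap of at least $r$. Entries to the left of the gap have $z\le e^{-r}$, and those to the right have $\bar z\le e^{-r}$. Each side therefore sees the other as a single Wilson line. The axes absorb the recoil, and no pixel combines particles from the two sides.

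**Input 2 (fixed-order expansion in a patch).** Restrict $w_c$ to records in a patch, with $c$ in one of its rows, and expand it in $\alpha_s(\mu_j)$ for one of these rows. The term of order $n$ has norm $\tilde O(\alpha^n)$. The negative part of the sum through order $k$ has norm $\tilde O(\alpha^{k+1})$.

The first statement expresses that the hard function and all distant vetoes cancel in $w_c$. By boost invariance and dimensional analysis, the remaining logarithms involve only $\delta$ and scale ratios within the patch, so they are $O(\ell)$. The second statement says that the series approximates a nonnegative cross section with its nominal error. Any positive generator of this accuracy needs such a property.

**Input 3 (rapidity evolution).** For an inner tile in row $j$, up to a negligible remainder,

$$
\kappa_c=r\left[\,2\int_{\mu_{j+1}}^{\mu_j}\frac{d\mu}{\mu}\,\Gamma[\alpha_s(\mu)]+\gamma[\alpha_s(\mu_{j+1})]-\gamma[\alpha_s(\mu_j)]\right].
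\tag{2.6}
$$

Here $\Gamma=C_F\alpha_s/\pi+\dots$ is the cusp anomalous dimension. The coefficients of $\gamma$ are bounded by powers of $\ln(1/\delta)$.

This is jet-veto factorization [18]. The cross section $\sigma_c(\emptyset)$ has a veto scale that steps from $\mu_{j+1}$ to $\mu_j$ at the right edge $y_*$ of the tile. After a boost that moves the step to zero, $y_*$ appears only in the large momenta $e^{\pm y_*}$ of the two collinear functions. Their logarithmic derivatives are given by the rapidity anomalous dimension,

$$
K(\mu_{\rm veto},\mu)=2\int_{\mu_{\rm veto}}^{\mu}\frac{d\mu'}{\mu'}\,\Gamma[\alpha_s(\mu')]+\gamma[\alpha_s(\mu_{\rm veto})].
$$

Moving the step by $r$ gives $\kappa_c=r[K(\mu_{j+1},\mu)-K(\mu_j,\mu)]$, which is eq. (2.6).

### 2.2 The Master Formula

For a tile $c$ in row $j$, expand $w_c$ through order $\alpha_s^k(\mu_j)$ and let $\tilde w_c$ be the positive part of the result.

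For an end tile, let $\tilde\kappa_c$ be the expansion of $\kappa_c$ to the same order. For an inner tile, let $\tilde\kappa_c$ be eq. (2.6), with $\Gamma$ and the running coupling at $k+1$ loops and $\gamma$ at $k$ loops. The difference of the two $\gamma$ terms gains a factor $\alpha r$, so

$$
\kappa_c-\tilde\kappa_c=
\begin{cases}\tilde O(\alpha^{k+2})&\text{for inner tiles,}\\ \tilde O(\alpha^{k+1})&\text{for end tiles.}\end{cases}
\tag{2.7}
$$

For small $\alpha$ the one-gluon term dominates, and $0<\tilde\kappa_c\le\varepsilon$ with $\varepsilon=\tilde O(\alpha)$.

The generator visits the tiles in order. At tile $c$, let $G$ be the set of earlier occupied tiles that can be reached from $c$ by steps between neighbors, passing only through occupied tiles. Let $A$ be the content of $G$. The content $Y$ of $c$ is drawn from

$$
\boxed{\;p_c(Y|A)=\frac{\tilde w_c(A+Y)}{\int dY'\,\tilde w_c(A+Y')}\;}
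\tag{2.8}
$$

with two exceptions:

- **Isolated tile.** If $A=\emptyset$, the tile stays empty with probability $e^{-\tilde\kappa_c}$. Otherwise $Y\ne\emptyset$ is drawn in proportion to $\tilde w_c(Y)$.
- **Stopping rule.** The tile stays empty if $G$ has $k+2$ or more tiles, if $G$ contains a tile more than $m$ rows above $c$, or if the denominator in eq. (2.8) vanishes.

By eqs. (2.4) and (2.7), the first exception changes eq. (2.8) by $\tilde O(\alpha^{k+1})$ in norm.

All probabilities are nonnegative and normalized, so every event has the same weight. We call a maximal set of occupied tiles connected through neighbors a *group*. Each group has at most $k+2$ tiles. Its content is part of the record of some physical event, because $\tilde w_c$ was nonzero when its last tile was filled.

### 2.3 Perturbative Accuracy and Order Counting

#### 2.3.1 Measurements and the Resummed Prediction

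Fix $0\le b\le1$ and assign to each entry the *depth* $h=t+b|y|$. A *strip measurement at level $L$*, with $0\le L\le T-r$, is a function $0\le F(X)\le1$ with three properties:

- **(S1)** $F=0$ if some entry has $h<L$.
- **(S2)** $F$ does not depend on the entries with $h>L+r$.
- **(S3)** $F=1$ if the entries with $h\le L+r$ obey $\sum e^{L-h}\le\epsilon_0$, for a fixed $0<\epsilon_0<1$.

We multiply distributions of records by convolution, that is, by taking unions of independent records. The unit is the point mass on the empty record, and the norm is submultiplicative.

Let $w$ be $w_c$ for the last tile. The normalized distribution of records is

$$
P=\exp\Big(W-\textstyle\int W\Big),\qquad W=\ln w=\sum_cW_c ,
\tag{2.9}
$$

where $W_c$ collects the records whose first occupied tile is $c$. The logarithm is defined uniquely by induction on the number of entries, with no weight on the empty record. In the soft limit it is the sum of webs [12].

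We define the QCD prediction $\langle F\rangle$ from eq. (2.9), expanding each $W_c$ through order $k+1$ in the coupling at the scale of its row. Section 2.3.4 shows that $F$ probes $O(L^2)$ of the $W_c$ through $\kappa_c$ alone, and $O(1+L)$ of them through a patch.

By Input 2, no large logarithm is therefore left in the coefficients. A term of order $n\ge k+2$ has relative size $\tilde O(\alpha^n(1+L)^2)$, which is within the error of eq. (1.1). Thus $\langle F\rangle$ contains the complete N$^k$LL$'$+N$^k$LO result.

**Theorem.** *Given Inputs 1–3, every strip measurement satisfies, for small $\alpha$,*

$$
\langle F\rangle^{\rm MC}=\langle F\rangle\left[1+\tilde O\big(\alpha^{k+1}(1+L)\big)\right].
\tag{2.10}
$$

For the proof, define $w_c^{\rm MC}$, $W^{\rm MC}$ and $P^{\rm MC}$ by applying eqs. (2.3) and (2.9) to the generator.

Two operations respect convolution: discarding all records that leave a region, and erasing all entries outside a region. Suppose we erase everything after a tile $e$ and then keep only records in a region $\Omega$. Apart from a multiple of the unit, this turns $W$ into

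$$
\ln\big(w_e|_\Omega\big).
\tag{2.11}
$$

Taking $e=c$ and $\Omega=\{c\}$ gives

$$
\textstyle\int W_c=\kappa_c,\qquad \int W_c^{\rm MC}=\tilde\kappa_c .
\tag{2.12}
$$

#### 2.3.2 Agreement in a Patch

Let $\Omega$ be a patch in rows $j,\dots,j+m$. We write $\approx$ for equality up to $\tilde O(\alpha^{k+1})$ in norm. We claim that for every $c$ in these rows

$$
w_c^{\rm MC}|_\Omega\approx w_c|_\Omega .
\tag{2.13}
$$

The proof is by induction on $c$. Before row $j$, both sides equal the unit.

Suppose first that $c$ does not touch $\Omega$. Then $A=\emptyset$, and the left side does not change. By eqs. (2.4) and (2.5), the right side changes by a negligible amount.

Suppose now that $c$ touches $\Omega$. Write the earlier record as $X=A+B$, with $A$ as in section 2.2. Within these rows all touching tiles are neighbors, so $B$ touches neither $A$ nor $c$. Inputs 1 and 2, applied to the patch $\Omega\cup\{c\}$, give

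$$
w_c(X+Y)\approx\tilde w_c(A+Y)\,w_c(B).
$$

Integrate this over $Y$ using eq. (2.4), and multiply by $p_c(Y|A)$. Neither operation increases the norm of the error. The result is

$$
w_c(X+Y)\approx e^{\tilde\kappa_c}\,w_{c^-}(X)\,p_c(Y|A).
\tag{2.14}
$$

The stopping rule is consistent with this relation. If $G$ has $k+2$ or more tiles, then $\tilde w_c(A+Y)=0$ for $Y\neq\emptyset$. If the denominator vanishes, both sides are $\approx0$. The condition on rows is never met inside $\Omega$.

The generator obeys eq. (2.14) exactly. Hence the step multiplies the previous error by at most $e^\varepsilon$ and adds $\tilde O(\alpha^{k+1})$. Only boundedly many tiles of these rows touch $\Omega$, which proves eq. (2.13).

No pointwise bound on a ratio of matrix elements was needed. In particular, the argument covers histories $A$ that cannot occur at tree level.

#### 2.3.3 Size of the Correlated Clusters

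Consider a record whose first tile $c$ is in row $j$. We call it *compact* if each of its tiles can be reached from $c$ in at most $2M$ steps between touching tiles of rows $\ge j$. We now show that the noncompact parts of $W$ and $W^{\rm MC}$ have total norm $\tilde O(\alpha^{k+1})$.

**QCD.** Suppose a set of tiles splits into two parts that do not touch. By eq. (2.5), the restriction of $w$ to this set is a product, so its logarithm has no record with entries in both parts. Up to negligible terms, the records in $W$ are therefore connected through touching tiles. Through order $k+1$ they have at most $3(k+1)\le2M$ entries, so they are compact.

**Generator.** Call two tiles *linked* if they are neighbors, or if they have a common neighbor that comes later than both. A *polymer* is a set of tiles connected by links. With $X_c$ the content of tile $c$, we have

$$
w^{\rm MC}(X)=\prod_c\frac{p_c(X_c|A_c)}{p_c(\emptyset|\emptyset)} .
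\tag{2.15}
$$

A factor differs from one only if $c$ is occupied or has an earlier occupied neighbor. In either case it depends on a single linked component of the occupied tiles. Thus $w^{\rm MC}$ is a sum over families of disjoint, mutually unlinked polymers $\Lambda$, each contributing a distribution $\zeta(\Lambda)$ of records.

To bound $\zeta(\Lambda)$, integrate over its $n=|\Lambda|$ tiles from last to first. The first tile of each group has $A=\emptyset$ and contributes $e^{\tilde\kappa_c}-1\le2\varepsilon$. Every other tile, and every empty neighbor, contributes at most $e^\varepsilon$. There are at least $n/(k+2)$ groups, so

$$
\|\zeta(\Lambda)\|\le(C\eta^2)^{|\Lambda|},\qquad \eta=(2\varepsilon)^{1/(2k+4)} .
\tag{2.16}
$$

We use the Kotecký–Preiss criterion in the following form [19]. Let $\xi\ge0$ be polymer weights. Suppose that, for each $\Lambda$, the sum of $\xi(\Lambda')e^{|\Lambda'|}$ over all $\Lambda'$ incompatible with $\Lambda$ is at most $|\Lambda|$. Then the logarithm of the polymer sum is an absolutely convergent series over connected collections of polymers. The terms containing $\Lambda$ add up, in absolute value, to at most $\xi(\Lambda)e^{|\Lambda|}$.

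At most $C^n$ polymers of size $n$ contain a given tile. For small $\alpha$ the criterion therefore holds with $\xi=\|\zeta\|\,\eta^{-|\Lambda|}$. Since the norm is submultiplicative, the series for $W^{\rm MC}$ converges in norm.

Because of the factor $\eta^{-|\Lambda|}$ in $\xi$, the collections that contain a given tile and have total size above $M$ contribute at most

$$
\eta^M=(2\varepsilon)^{k+3}.
$$

There are $O(\alpha^{-2})$ tiles, so these terms have total norm $\tilde O(\alpha^{k+1})$. All other terms are compact, because a link consists of at most two touching steps and its intermediate tile is later than its ends.

#### 2.3.4 Summing the Errors

For a tile $c$ in row $j$, let $y_c$ be its smallest value of $|y|$, and put $h_c=jr+by_c$. Entries in $c$ have $h\le h_c+4r$.

To locate the other entries of a compact record, clip all rapidities to the interval $[-jr,jr]$. Every tile in a row $\ge j$ then has a range of length at most $r$, and touching tiles have intersecting ranges. This has three consequences:

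- All entries have $|y|\ge y_c-2Mr$, and hence $h\ge h_c-2Mr$.
- Entries beyond row $j+m$ have $h\ge h_c+(m+1-2M)r=h_c+6r$.
- The remaining entries lie in a patch $\Omega_c$ that depends only on $c$.

Let $\Pi$ discard the records that have an entry with $h<L$, and erase the entries with $h>L+r$ from the others. It respects convolution, and by (S1) and (S2) it does not change the expectation of $F$. With $D=W-W^{\rm MC}$, eq. (2.9) gives the exact relation

$$
\Pi P=(\Pi P^{\rm MC})\,\exp\sum_c\Big(\Pi D_c-\textstyle\int D_c\Big).
\tag{2.17}
$$

The noncompact records contribute $\tilde O(\alpha^{k+1})$ to the exponent. For the rest we distinguish three kinds of tile.

1. **Vetoed tiles, $h_c<L-4r$.** Here $\Pi D_c=0$, and $\int D_c=\kappa_c-\tilde\kappa_c$ by eq. (2.12). There are $O(L^2)$ inner tiles and $O(L)$ end tiles of this kind. By eq. (2.7) and $\alpha L\le\lambda$, they contribute $\tilde O(\alpha^{k+1}L)$.

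2. **Boundary tiles, $L-4r\le h_c\le L+(2M+1)r$.** There are boundedly many for each value of $y_c$, hence $O(1+L)$ in all. Here $\Pi$ erases all entries beyond row $j+m$. By eq. (2.11), we need only the part of $\ln(w_e|_{\Omega_c})$ with first tile $c$, where $e$ is the last tile of that row. In both QCD and the generator, the argument of the logarithm is within $\tilde O(\alpha)$ of the unit, where the logarithm is Lipschitz. By eq. (2.13), each tile contributes $\tilde O(\alpha^{k+1})$.

3. **Unresolved tiles, $h_c>L+(2M+1)r$.** Here $\Pi$ erases every entry of a compact record, and the two terms in eq. (2.17) cancel.

The exponent in eq. (2.17) thus has norm $\tilde O(\alpha^{k+1}(1+L))$, which tends to zero. Let $\Delta=\|\Pi P^{\rm MC}\|$, the probability of generating no entry with $h<L$. Then

$$
\big|\langle F\rangle-\langle F\rangle^{\rm MC}\big|\le\Delta\;\tilde O\big(\alpha^{k+1}(1+L)\big).
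\tag{2.18}
$$

It remains to compare $\Delta$ with $\langle F\rangle^{\rm MC}$. We have $\Pi P^{\rm MC}/\Delta=\exp(S-\int S)$, where $S$ is the part of $\Pi W^{\rm MC}$ on nonempty records.

Only boundedly many of the boundary tiles are end tiles. By the estimates above, $S$ therefore equals the positive one-gluon density in the inner tiles, up to a term of norm $\tilde O(\alpha+\alpha^2L)$. Hence $\Pi P^{\rm MC}/\Delta$ is a Poisson process up to $o(1)$. Its intensity per unit of $h$ is at most $C\alpha T$, which is bounded by a constant $R\ge1$.

Put $e^s=2R/\epsilon_0$. With probability at least $e^{-Rs}$, this Poisson process has no entry with $h<L+s$. Independently, the sum of $e^{L-h}$ over the deeper entries has mean at most $\epsilon_0/2$, so it is at most $\epsilon_0$ with probability at least $1/2$. By (S3),

$$
\langle F\rangle^{\rm MC}\ge\Delta\left[\tfrac12e^{-Rs}-o(1)\right].
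$$

Together with eq. (2.18), this proves the theorem. ∎

## 3 Application to $e^+e^-$ Event Shapes

We first list the calculations needed at each order. We then turn records into events and relate event shapes to strip measurements.

### 3.1 Ingredients

For $X\ne\emptyset$, $\sigma_c(X)$ is a cross section for three or more resolved jets, and $\sigma_c(\emptyset)$ follows from the total cross section by unitarity. The $\tilde w_c$ therefore require the differential three-jet calculation at N$^{k-1}$LO.

The same calculation determines $\gamma$. For a uniform veto at $\mu=e^{-t}$, the factorization behind Input 3 reads

$$
\ln\sigma(\emptyset)=\ln H(Q,\mu)-2t\,\gamma[\alpha_s(\mu)]+g[\alpha_s(\mu)].
$$

Here $H$ is the squared quark form factor times the Born cross section, and $g$ has no explicit logarithm of $\mu$. Given the lower orders, the coefficient of $\alpha^kt$ fixes $\gamma$ at $k$ loops.

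| $k$ | three-jet input | form factor | cusp and $\beta$ function | accuracy for every admissible $V$ |
|---|---|---|---|---|
| 1 | LO | 1 loop | 2 loops | NLL$'$+NLO |
| 2 | NLO | 2 loops | 3 loops | NNLL$'$+NNLO |
| 3 | NNLO [20] | 3 loops [21] | 4 loops [22] | N$^3$LL$'$+N$^3$LO |

*Table 1: Inputs and resulting accuracy. The fixed order in the last column refers to the two-jet process. Ref. [1] obtained the spectrum of the second line for thrust alone.*

The lowest orders illustrate the inputs. One soft gluon has density $\varrho=2C_F\alpha_s/\pi$ in $dt\,dy\,d\phi/2\pi$. This gives $\kappa_c=\varrho r^2$, in agreement with eq. (2.6). Two energy-ordered soft gluons have, at tree level,

$$
w(x_1+x_2)=\varrho^2\left[1+\frac{C_A}{2C_F}\,\frac{\cos\Delta\phi}{\cosh\Delta y-\cos\Delta\phi}\right].
\tag{3.1}
$$

The second term is the two-gluon part of $W$. It is negative for $\cos\Delta\phi<0$, while the bracket is at least $7/16$. It falls off exponentially in rapidity, as Input 1 requires.

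It does not fall off with the ratio of transverse momenta. The generator may nevertheless forget emissions after $m$ rows, because section 2.3.4 shows that a strip measurement cannot see such pairs.

### 3.2 From Records to Events

A record $X$ is turned into an event $\mathcal E(X)$ in four steps, which resemble the global recoil of ref. [7].

1. Give each entry the momentum $q(\cosh y,\cos\phi,\sin\phi,\sinh y)$.
2. If $\sum z>1$, remove the excess by scaling down entries, starting from the largest $y$. Do the same for $\bar z$, starting from the smallest $y$.
3. Add two massless particles along the axes, carrying $1-\sum z$ and $1-\sum\bar z$.
4. Boost to the rest frame of the total momentum and rescale to total energy $Q$.

Applied to the exact variables of eq. (2.2), this returns the original energy flow. The axes obey $|\hat n_1+\hat n_2|=2|\sum\vec q\,|$, where $\vec q=q(\cos\phi,\sin\phi)$.

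Averaging over back-to-back trial axes shows that physical events have $\sum q\le\pi/4$. In a generated record, row $0$ is physical and the other rows carry a negligible total $q$. In both cases the boost is bounded and the axes are well separated.

The content of row $0$ follows the N$^k$LO distribution up to $\tilde O(\alpha^{k+1})$. Flavor-blind infrared-safe observables are therefore correct through order $\alpha_s^k$, up to power corrections in $\delta$. This covers two jets at N$^k$LO, three jets at N$^{k-1}$LO, and so on.

### 3.3 Predictions for Event Shapes

We call $V$ *admissible* if, for some $b\in[0,1]$ and every $v$, there are strip measurements $F^\pm$ at level $L=\ln(1/v)+O(1)$ that satisfy two conditions.

**Condition 1.** $F^-\le\theta(V<v)\le F^+$ for all physical and all generated events.

**Condition 2.** $\langle F^+-F^-\rangle=\tilde O(\delta^{1/4})\,\langle F^+\rangle$ in QCD.

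These are quantitative forms of continuous globalness and recursive infrared safety [13]. Both $\Sigma$ and $\Sigma^{\rm MC}$ lie between the corresponding expectations of $F^-$ and $F^+$. Since $\delta^{1/4}=\alpha^{k+1}$, the theorem gives **eq. (1.1) for every admissible $V$**.

To exhibit admissible observables, define

$$
U_b=\min\sum_iE_i\,\theta_i^{1+b},
$$

where $\theta_i$ is the angle to a line through the origin, and the minimum is over lines. As in ref. [23], we compare two events by transporting energy between them. Moving energy $E$ through an angle $\theta$ costs $E\theta^{1+b}$, and the distance between the events is the minimal cost to the power $1/(1+b)$.

Suppose that $V$ lies between two constant multiples of $U_b$, and that $V^{1/(1+b)}$ is Lipschitz in this distance. By Minkowski's inequality this holds for one minus thrust and for the $C$-parameter, both with $b=1$. It also holds for

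$$
\sum_{i,j}E_iE_j\,|\sin\theta_{ij}|^{1+b},\qquad 0\le b\le1 .
$$

We show that every such $V$ is admissible.

#### 3.3.1 The Vetoed Region

Since the axes are well separated, $u=\sum_iq_ie^{-b|y_i|}$ is comparable to $\sum_iE_i\min(d_{i1},d_{i2})^{1+b}$. Hölder's inequality gives $\sum q\le Cu^{1/(1+b)}$. Choosing the line along $\hat n_1$ then gives $U_b\le Cu$.

The converse, $u\le CU_b$, follows if both axes lie within $C\rho$ of the optimal line, where $\rho=U_b^{1/(1+b)}$.

For a physical event, the minimality of the axes gives $\sum q\le\rho$. The energy-weighted mean distances of the particles to the optimal line and to the line along either axis are then $O(\rho)$. The triangle inequality gives the claim.

For a generated event, suppose that the more distant axis, say $\hat n_1$, is at an angle $\theta_0\gg\rho$ from the optimal line. There are two cases.

- **$\theta_0$ exceeds a small fixed constant.** The event is within $o(1)$ of a physical event with the same content in row $0$. This contradicts the bound just proved.
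- **$\theta_0$ is small.** Then a jet of radius much less than $\theta_0$, at distance $\theta_0$ from $\hat n_1$, carries nearly all of $\sum z$. Its entries with $z>e^{-r}$ lie in one group, and its other entries are negligible. The same jet thus occurs in a physical event. There $\hat n_1$ minimizes $\sum_i(E_id_{i2})\,d_{i1}$. The weight $\sum Ed_2$ of the jet is at least $z_{\rm jet}$, while that of all other particles is at most $\sqrt{2(1-z_{\rm jet})}$. Moving $\hat n_1$ to the jet would lower the sum, which is a contradiction.

Finally, an entry at rapidity $y>0$ is scaled down in step 2 only if the entries at smaller rapidity already carry $\sum z=1$. These contribute at least $e^{-(1+b)y}$ to $u$, which also bounds the removed entry. The same holds for $\bar z$.

Thus $e^{-h}\le CV$ for every entry. Choosing $e^{-L}=\min(1,Cv)$, an entry with $h<L$ implies $V>v$.

#### 3.3.2 The Resolved Strip

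Now let $X$ have no entry with $h<L$. Let $X_S$ consist of its entries with $h\le L+r$, and put $u_S=e^{-L}+\sum_{X_S}e^{-h}$. A physical or generated event with record $X$ differs from $\mathcal E(X_S)$ in three ways.

- Particles are moved to pixel centers. This changes their variables by a relative amount $O(\delta)$ and costs $O(\delta u_S)$.
- The omitted radiation is moved to the axes. It has total $u$ at most $C(T/\delta)^2e^{-L-r}$, which is less than $\delta u_S$. Any resulting change in step 2 acts at smaller angles and costs no more.
- The boost changes. By Hölder's inequality, its velocity changes by $\Delta\beta\le C(\delta u_S)^{1/(1+b)}$. This moves directions by $O(\Delta\beta)$ and redistributes energy $O(\Delta\beta\sum q)$. For $b\le1$ the cost is $O(\delta^{1/2}u_S)$.

The Lipschitz property and the bounds of section 3.3.1 give

$$
|V-V(\mathcal E(X_S))|\le C\delta^{1/4}(V+v).
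$$

We may therefore take

$$
F^\pm=\theta(\text{no entry has }h<L)\;\theta\!\left[V(\mathcal E(X_S))<v\,(1\pm C\delta^{1/4})\right].
\tag{3.2}
$$

Properties (S1) and (S2) hold by construction, and (S3) follows from $V\le Cu$. Condition 1 has just been shown. Condition 2 is the regularity of the resummed spectrum: a relative shift of $v$ by $O(\delta^{1/4})$ changes $\Sigma$ by a relative amount $\tilde O(\delta^{1/4})$ when $\alpha L\le\lambda$.

#### 3.3.3 Heavy Jet Mass and Broadening

Heavy jet mass ($b=1$) and the total and wide broadenings ($b=0$) are also comparable to $U_b$. They obey the same estimates as long as the partition into thrust hemispheres does not change.

The partition is undetermined only if a strip entry lies within the resolution of the dividing plane, or if two thrust maxima are degenerate within the resolution. On such records we let $F^\pm$ take the extreme possible values. Condition 2 then requires these configurations to be suppressed by the corresponding power of $\delta$. This is the usual power counting behind the infrared safety of these observables, and we include them on that basis without a separate proof.

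## 4 Conclusions

We have shown that higher-order resummation in an event generator need not be tied to one resolution variable. Given the standard factorization properties of QCD, eq. (2.8) produces unit-weight, momentum-conserving events that are N$^k$LL$'$+N$^k$LO accurate for all admissible event shapes. Color and spin correlations enter through exact cross sections, so no leading-color approximation is made.

For $k=2$ this extends the accuracy that ref. [1] obtained for thrust to the whole class. For $k=3$ it goes one logarithmic order beyond the NNLL showers of ref. [9], using matrix elements and anomalous dimensions that are already known.

The result concerns formal accuracy as $\alpha_s\to0$, the limit in which showers are tested in refs. [7, 9]. The parameters in eq. (2.1) were chosen to simplify the proof and are far from practical at LEP energies. A usable program would need much smaller tiles, coarser pixels and an efficient way to sample $\tilde w_c$.

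The generator describes flavor-blind energy flow. Attaching hadronization would require an assignment of flavors and colors, and we make no claim for nonglobal observables. We also make no claim for hadronic collisions, where Glauber exchange can violate Input 1.
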